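\documentclass[12pt,letterpaper]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sn}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp bounds for the writhe of an inscribed polygon]
{Sharp bounds on the difference between the writhe \\ of a curve and the writhe of an inscribed polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a closed curve have curvature at most $K$, and inscribe a polygon whose
edges cut off arcs of length at most $h<\pi/K$. If the curve can be
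straightened to the polygon without crossing itself, we show that their
writhes differ by at most $(\sec(Kh/2)-1)/2\pi$ times the total absolute
torsion. The torsion may be replaced by the variation of the curvature vector
divided by $K$. Both bounds are sharp for every $K$ and $h$. We also give an
explicit second-order bound for open curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The writhe of a polygon can be computed exactly (see, for instance,
\cite{Cim}), so a natural way to find the writhe of a smooth curve $C$ is to
replace it by an inscribed $n$-edge polygon $C_n$. The error in this step was
studied by Cantarella \cite{Can}. He considered simple closed curves of class
$\mathcal C^4$, parametrized with $|C'|\ge1$ and $|C^{(m)}|\le B_m$. If the
edges have length at most $x<1/(5B_2)$, and the ribbon joining $C_n$ to $C$ is
embedded, he proved that
\begin{equation}\label{eq:old}
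|\Wr(C)-\Wr(C_n)|<B_2(5B_2^2+B_3)\,nx^3+n\,O(x^4).
\end{equation}
He also asked whether such estimates extend to open curves.

We know of no later improvement of \eqref{eq:old}. In related work,
Starostin \cite{Sta} gave formulas for the writhe of open curves, Rawdon and
Simon \cite{RS} bounded the error of polygonal approximation for knot
energies, and Harland \cite{Har} gave high-order methods for the total
torsion, which determines the writhe modulo one.

The estimate \eqref{eq:old} has an unspecified remainder, and in the example
computed in \cite{Can} its leading term is over $3000$ times the true error.
Our aim is to find the optimal inequality. For a curve with curvature
$\kappa>0$ and torsion $\tau$, it involves the quantities
\[
\Tor(C)=\int|\tau|\,ds,\qquad V(C)=\int\sqrt{(\kappa')^2+\kappa^2\tau^2}\,ds .
\]
In Section~\ref{sec:definitions} we define both for all curves of class
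$\mathcal C^{1,1}$. We call $C_n$ \emph{admissible} if a straight-line
homotopy joins it to $C$ through simple curves. An embedded ribbon provides
such a homotopy. Some condition of this kind is needed, because a crossing
change alters the writhe by two.

\begin{theorem}\label{thm:main}
Let $C$ be a simple closed $\mathcal C^{1,1}$ curve with curvature at most $K$.
Let $C_n$ be an admissible inscribed polygon whose edges cut off arcs of
length at most $h<\pi/K$. Then
\begin{equation}\label{eq:main}
|\Wr(C)-\Wr(C_n)|\le\frac{\sec(Kh/2)-1}{2\pi}\,
\min\Big\{\Tor(C),\ \frac{V(C)}{K}\Big\}.
\end{equation}
For every $K>0$ and $0<h<\pi/K$, neither of these two bounds holds with a
smaller factor. If $C$ has thickness at least $r$ and $h<\pi r$, then $C_n$ is
automatically admissible.
\end{theorem}

The factor in \eqref{eq:main} is asymptotic to $K^2h^2/16\pi$ for small $h$.
It tends to infinity as $Kh\to\pi$, so the range of $h$ cannot be enlarged. In
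the setting of \eqref{eq:old}, the theorem removes the remainder and divides
the constant by at least $49$ (Corollary~\ref{cor:old}). In the example of
\cite{Can}, it gives a bound about twice the true error.

For an open curve, we take the writhe to be the Gauss integral. The following
result answers Cantarella's question about error bounds for this writhe.

\begin{theorem}\label{thm:open}
Let $C$ be a simple open $\mathcal C^{1,1}$ curve of length $L$ and thickness
at least $r$. Let $C_n$ be an inscribed polygon with the same endpoints, whose
edges cut off arcs of length at most $h<\pi r$. Then
\[
|\Wr(C)-\Wr(C_n)|\le\frac{\sec(h/2r)-1}{2\pi}\Big(2rV(C)+\frac Lr\Big).
\]
\end{theorem}

As in \cite{Can}, we start from Fuller's principle \cite{Ful,AKT} that a
difference of writhes is the spherical area between two tantrices (tangent
indicatrices). Instead of estimating this area by Taylor expansion, we compare
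it with the area produced by an infinitesimal twist of a circle of curvature
$K$.

Section~\ref{sec:definitions} fixes notation, and Section~\ref{sec:circle}
collects facts about arcs of bounded curvature. Section~\ref{sec:fuller}
proves Fuller's formula in the generality we need. The two halves of
\eqref{eq:main} are proved in Section~\ref{sec:boundI}, by inverting the curve
in a sphere, and in Section~\ref{sec:boundII}, by untwisting it.
Section~\ref{sec:open} treats open curves. In Section~\ref{sec:examples} we
prove sharpness, find the leading term of the error, and return to the
example of \cite{Can}. The final section lists some remaining questions.

\section{Definitions}\label{sec:definitions}

Throughout, $C$ has length $L$, is parametrized by arclength, and has
Lipschitz unit tangent $T=C'$. Closed curves are extended periodically. The
polygon $C_n$ has vertices $C(s_j)$, where $0=s_0<\dots<s_n=L$ and
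$s_{j+1}-s_j\le h$.

\begin{definition}
The \emph{writhe} of a simple curve $X$, closed or open, is
\[
\Wr(X)=\frac1{4\pi}\iint
\frac{X'(s)\times X'(t)\cdot(X(s)-X(t))}{|X(s)-X(t)|^3}\,ds\,dt .
\]
\end{definition}

The integrand is the pullback of the area form of $S^2$ by the \emph{secant
map}
\[
S_X(s,t)=\frac{X(t)-X(s)}{|X(t)-X(s)|},\qquad s<t.
\]
We write $S=S_C$ and set $S(s,s)=T(s)$.

Let $(T,N_1,N_2)$ be a positively oriented parallel frame \cite{Bis}. Put
$N=N_1+iN_2$, and let $k=T'\cdot N$ be the complex curvature, the dot product
being extended bilinearly. Then
\begin{equation}\label{eq:frame}
T'=\operatorname{Re}(\bar kN),\qquad N'=-kT,
\end{equation}
so $k$ determines $C$ up to a rigid motion. If $C$ is closed, $k$ is periodic
up to a constant factor of modulus one.

\begin{definition}
$V(C)$ is the mass of the measure $|dk|$. The \emph{total absolute torsion}
$\Tor(C)$ is the infimum of the mass of $|d\phi|$ over all representations
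$k=\kappa e^{i\phi}$, where $\kappa$ is real, of either sign, and $\phi$ is
real and locally of bounded variation. For closed curves we require $d\phi$ to
be periodic and take masses over one period. Either quantity may be infinite.
\end{definition}

For a $\mathcal C^3$ curve, $V(C)=\int|C'\times C'''|\,ds$. Where the curvature
is positive, $\phi'=\tau$, which gives the formulas in the introduction. A
jump of the osculating plane contributes only its angle to $\Tor(C)$.

\begin{definition}
The polygon $C_n$ is \emph{admissible} if it has a parametrization with
$C_n(s_j)=C(s_j)$, mapping each $[s_j,s_{j+1}]$ homeomorphically onto an edge,
such that $(1-\lambda)C_n+\lambda C$ is simple for all $\lambda\in[0,1]$.
\end{definition}

\begin{definition}
A simple curve has \emph{thickness at least $r$} if, for every $s$ and every
unit vector $\nu\perp T(s)$, the open ball of radius $r$ about $C(s)+r\nu$
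misses $C$. At an endpoint we require this for every unit $\nu$ making an
angle of at least $\pi/2$ with the inward tangent.
\end{definition}

This is Federer's reach \cite{Fed}; see also \cite{LSDR}. It implies that
\begin{equation}\label{eq:reach}
|T(s)\times(C(t)-C(s))|\le\frac{|C(t)-C(s)|^2}{2r},
\end{equation}
and hence that the curvature is at most $1/r$.

Finally, for points $a,b\in S^2$ which are not antipodal, let
\[
\Lambda(a,b)=\frac{a\times b}{1+a\cdot b},\qquad\text{so that}\qquad
|\Lambda(a,b)|=\tan\frac{\angle(a,b)}2 .
\]
Given Lipschitz paths $a(t)$ and $b(t)$ which are never antipodal, let $[a,b]$
be the ribbon swept out by the geodesics joining them. We orient it so that
its boundary runs forward along $b$. By \cite[\S4]{Can}, its signed area is
\begin{equation}\label{eq:ribbon}
\int\Lambda(a,b)\cdot(a'+b')\,dt .
\end{equation}
For three points in an open hemisphere, $\triangle(a,b,c)$ is the signed area
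of the geodesic triangle with boundary $a\to b\to c\to a$. Two $2$-chains on
$S^2$ with the same boundary have equal areas modulo $4\pi$. If some point is
missed by both, their areas are equal.

\section{Comparing an arc with a circle}\label{sec:circle}

Writhe is invariant under scaling. \emph{Except where stated otherwise, we now
assume that $K=1$ and $h<\pi$.} We write
\[
\sn st=\sin\frac{t-s}2
\]
for half the chord of an arc of length $t-s$ on the unit circle. The chord
bound in the next lemma is Schur's theorem (see \cite{Sul}), and the angle
bound is also classical (see \cite{AB}). We include a proof because we need
the monotonicity.

\begin{lemma}\label{lem:chord}
\textup{(a)} For $0<t-s<2\pi$, the ratio $|C(t)-C(s)|/(2\sn st)$ is at least
one, and does not decrease when the interval $[s,t]$ is enlarged.

\textup{(b)} If $s\le s'\le t'\le t\le s+\pi$, then
\[
\angle\big(S(s,t),S(s',t')\big)\le\tfrac12\big((s'-s)+(t-t')\big).
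\]
In particular, $\angle(S(s,t),T(v))\le(t-s)/2$ for all $v\in[s,t]$.
\end{lemma}

\begin{proof}
Fix $s$, and put $\ell(t)=|C(t)-C(s)|$ and $\psi=\angle(S(s,t),T(t))$. As long
as $\ell>0$, we have $\ell'=\cos\psi$, and almost everywhere
\[
\ell''=\frac{\sin^2\psi}{\ell}+S\cdot T'
\ge\frac{\sin^2\psi}\ell-\sin\psi\ge-\frac\ell4 .
\]
With $\ell_0=2\sn st$, it follows that $\ell'\ell_0-\ell\ell_0'$ is
nondecreasing. It starts at zero, so $\ell/\ell_0$ is nondecreasing from its
initial value one. In particular, $\ell$ stays positive. Reversing the curve
handles the other endpoint, and proves (a).

For (b), let $y=(t-s)/2\le\pi/2$. Choose a unit vector $\nu$ at angle
$\pi/2-y$ from $T(t)$, coplanar with $T(t)$ and $S(s,t)$, on the side away from
$S(s,t)$. For $0\le v\le2y$ we have $\angle(\nu,T(t-v))\le\pi/2-y+v\le\pi$.
Thus
\[
\ell\sin(y-\psi)=\nu\cdot(C(t)-C(s))\ge\int_0^{2y}\sin(y-v)\,dv=0,
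\]
and so $\psi\le y$. By (a), $|\partial_tS|=(\sin\psi)/\ell\le1/2$. Likewise
$|\partial_sS|\le1/2$, and integration gives (b).
\end{proof}

We use the abbreviations
\[
\theta_j=\tfrac12(s_{j+1}-s_j)<\tfrac\pi2,\qquad T_j=T(s_j),\qquad
E_j=S(s_j,s_{j+1}).
\]
For closed curves, indices are read modulo $n$. For open curves, we set
$E_{-1}=T_0$, $E_n=T_n$, $s_{-1}=s_0$, and $\theta_{-1}=\theta_n=0$.

The last assertion of Theorem~\ref{thm:main} is the following lemma. The same
threshold was found for the knot type of an inscribed polygon in \cite{LSDR}.

\begin{lemma}\label{lem:admissible}
If $C$ is closed or open, has thickness at least one, and $h<\pi$, then $C_n$
is admissible.
\end{lemma}

\begin{proof}
Suppose $C(u)$ is a point of the $j$th arc farthest from the line of the
$j$th edge. If this distance is positive, let $\nu$ be the unit vector
pointing from the line to $C(u)$. Then $\nu\cdot T(u)=0$, so
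$|\nu\cdot T(s)|\le\sin|s-u|$ for $|s-u|\le\pi/2$. One end of the arc is within
$\theta_j$ of $u$, so the distance is at most $d=1-\cos\theta_j<1$. The
orthogonal projection of the arc covers the edge. Hence every point of the
edge lies within $d$ of $C$.

For $s\in[s_j,s_{j+1}]$, Lemma~\ref{lem:chord}(b) shows that $T(s)$ has
positive inner product with $S(s_j,s)$, $S(s,s_{j+1})$ and $E_j$. So the normal
plane at $C(s)$ meets the edge in a single point $C_n(s)$, which depends
continuously on $s$.

Any point of this plane at distance less than one from $C(s)$ has $C(s)$ as
its unique nearest point on $C$. Therefore $|C_n(s)-C(s)|<1$ implies
$|C_n(s)-C(s)|\le d$. This distance vanishes at $s_j$, so by continuity it is
always at most $d$. Thus $s$ can be recovered from
$(1-\lambda)C_n(s)+\lambda C(s)$ by nearest-point projection, and all these
curves are simple.
\end{proof}

\section{Fuller's $\Delta\!\Wr$ formula for inscribed polygons}\label{sec:fuller}

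Define
\begin{equation}\label{eq:D}
D_j=\int_{s_j}^{s_{j+1}}\Lambda(E_j,T)\cdot T'\,ds
+\triangle(E_{j-1},T_j,E_j),\qquad D=\sum_{j=0}^{n-1}D_j .
\end{equation}
This makes sense for any closed or open curve of curvature at most one, simple
or not. The number $D_j$ is the area of a chain with boundary
\begin{equation}\label{eq:loop}
E_{j-1}\to T_j\rightsquigarrow T_{j+1}\to E_j\to E_{j-1},
\end{equation}
where $\rightsquigarrow$ follows the tantrix and the other arrows are
geodesics. So $D$ is the area between the tantrix of $C$ and the geodesic
polygon with vertices $E_j$.

The next proposition is Cantarella's extension of Fuller's formula
\cite[\S6]{Can}, with less smoothness and without his restriction on corner
angles. The rounding argument in the proof is his.

\begin{proposition}\label{prop:fuller}
If $C$ is closed and $C_n$ is admissible, then $2\pi(\Wr(C)-\Wr(C_n))=D$.
\end{proposition}

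\begin{proof}
Choose $\delta>0$ with $2\delta+h/2<\pi/2$. If $|t-s|\le2\delta$, then $T(s)$
makes an acute angle with $T(t)$, and with $E_j$ whenever
$t\in[s_j,s_{j+1}]$. Thus every curve of the straight-line homotopy is
strictly monotone in the direction $T(s)$ on $[s-2\delta,s+2\delta]$, however
the edges are parametrized. Points whose parameters are at least $\delta$
apart stay a definite distance apart during the homotopy, by compactness.

We may therefore replace the parametrization of $C_n$ by a uniformly close
piecewise affine one. For small $\epsilon$ we may then replace $C_n$ by the
$\mathcal C^{1,1}$ curve
\[
P_\epsilon(s)=\frac1{2\epsilon}\int_{s-\epsilon}^{s+\epsilon}C_n(t)\,dt,
\]
and the curves $X_\lambda=(1-\lambda)P_\epsilon+\lambda C$ will be regular and
simple.

On the cylinder $\{s\in\R/L\Z,\ s\le t\le s+L\}$, the secant map of $X_\lambda$
is Lipschitz in $(s,t,\lambda)$. Indeed, near $t=s$ it is the normalization of
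the average of $X_\lambda'$ over $[s,t]$, and the other boundary circle is
similar. The signed area of its image is $4\pi\Wr(X_\lambda)$.

Let $T_\epsilon$ be the tantrix of $P_\epsilon$. As $\lambda$ varies, the two
boundary circles sweep out $[T_\epsilon,T]$ and its antipodal image, the latter
traversed backward. The antipodal map reverses orientation, so Stokes' theorem
gives
\begin{equation}\label{eq:stokes}
2\pi(\Wr(C)-\Wr(P_\epsilon))
=\int_0^L\Lambda(T_\epsilon,T)\cdot(T_\epsilon'+T')\,ds .
\end{equation}

Now let $\epsilon\to0$. On $[s_j+\epsilon,s_{j+1}-\epsilon]$ we have
$T_\epsilon=E_j$. On $[s_j-\epsilon,s_j+\epsilon]$, the path $T_\epsilon$ runs
once along the geodesic from $E_{j-1}$ to $E_j$, while $T$ tends uniformly to
$T_j$. So the right side of \eqref{eq:stokes} tends to $D$.

Two adjacent edges lie in a plane, so the writhe integrand of $P_\epsilon$
vanishes in a fixed neighborhood of the diagonal. Elsewhere it is uniformly
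bounded and converges almost everywhere. Hence $\Wr(P_\epsilon)\to\Wr(C_n)$.
\end{proof}

We will use a second expression for $D_j$, obtained by letting the $j$th edge
grow out of its first vertex.

\begin{lemma}\label{lem:sweep}
Let $e(u)=S(s_j,u)$ and $\ell(u)=|C(u)-C(s_j)|$. Then
\begin{equation}\label{eq:sweep}
D_j=\int_{s_j}^{s_{j+1}}
\Big(\Lambda(e,T)\cdot T'+\frac{\Lambda(E_{j-1},e)\cdot T}{\ell}\Big)\,du .
\end{equation}
In particular, $D_j=0$ if $C$ is planar on $[s_{j-1},s_{j+1}]$, and in all cases
\[
|D_j|\le(s_{j+1}-s_j)\tan(h/2).
\]
\end{lemma}

\begin{proof}
The chain $[e,T]+[E_{j-1},e]$ has boundary \eqref{eq:loop}. By
Lemma~\ref{lem:chord}(b), both it and the chain defining $D_j$ lie within
distance $h<\pi$ of $T_j$. So they have the same area. Since
$e'=(T-(T\cdot e)e)/\ell$, formula \eqref{eq:ribbon} gives \eqref{eq:sweep}.
The first term of the integrand is at most
$\tan(h/4)\le\frac12\tan(h/2)$ in absolute value. The second equals
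$\Lambda(E_{j-1},e)\cdot e'$, so it obeys the same bound $\frac12\tan(h/2)$.
\end{proof}

After rescaling, this gives an estimate which applies even when $\Tor(C)$ and
$V(C)$ are infinite.

\begin{corollary}\label{cor:rough}
Under the hypotheses of Theorem~\ref{thm:main},
\[
|\Wr(C)-\Wr(C_n)|\le\frac{KL}{2\pi}\tan\frac{Kh}2 .
\]
\end{corollary}

\section{Bounding the $\Delta\!\Wr$ formula: I}\label{sec:boundI}

Both of our bounds lead to the same weight function. For
$v\in[s_j,s_{j+1})$, put
\[
\alpha=\tfrac12(v-s_j),\qquad\beta=\tfrac12(s_{j+1}-v),
\]
so that $\alpha+\beta=\theta_j$, and define
\[
w(v)=\cos(\beta-\alpha)-1+
\frac{\sin^2\beta}{\sin\theta_j}\tan\frac{\theta_{j-1}+\theta_j}2+
\frac{\sin^2\alpha}{\sin\theta_j}\tan\frac{\theta_j+\theta_{j+1}}2 .
\]

\begin{lemma}\label{lem:w}
We have $w\le\sec(h/2)-1$.
\end{lemma}

\begin{proof}
Let $\theta=h/2$ and $c=\cos(\beta-\alpha)\in[\cos\theta_j,1]$. Since
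$\sin^2\alpha+\sin^2\beta=1-c\cos\theta_j$,
\[
1+w\le c+\frac{1-c\cos\theta_j}{\sin\theta_j}\tan\theta .
\]
The right side is affine in $c$. Its values at the ends of the interval are
$\cos(\theta-\theta_j)\sec\theta$ and $1+\tan\theta\tan(\theta_j/2)$, and
neither exceeds $\sec\theta$.
\end{proof}

In this section we prove the bound by $V(C)$, in a local form which also
covers unevenly spaced vertices.

\begin{proposition}\label{prop:V}
If $V(C)<\infty$, then $|D|\le\int w\,|dk|$, whether $C$ is closed or open.
\end{proposition}

The second term of \eqref{eq:sweep} measures how far $T(u)$ tilts out of the
plane through three points of $C$. We control it by inverting $C$ about
$C(u)$. The identity behind the next lemma is a form of the classical
conformal invariance of $((\kappa')^2+\kappa^2\tau^2)^{1/4}\,ds$; see
\cite{CSW}.

\begin{lemma}\label{lem:inversion}
Fix $u$, and put
\[
q(s)=C(s)-C(u),\qquad\rho=|q|^2,\qquad\rho_0(s)=4\sn su^2,\qquad
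Z=T'+\frac{2q^\perp}\rho,
\]
where $q^\perp=q-(q\cdot T)T$. For almost every $s$ with $|s-u|<2\pi$,
\[
|Z(s)|\le\int\frac{\rho_0(v)}{\rho_0(s)}\,|dk|(v),
\]
the integral being over the open interval between $s$ and $u$.
\end{lemma}

\begin{proof}
Let $Q=q\cdot N$, so that $\rho|Z|=|\rho k+2Q|$. By \eqref{eq:frame},
$Q'=-k\,(q\cdot T)=-k\rho'/2$. Therefore
\[
d(\rho k+2Q)=\rho\,dk .
\]
As $\rho k+2Q$ vanishes at $u$, we get
$\rho(s)|Z(s)|\le\int\rho\,|dk|$. Finally,
$\rho(v)/\rho(s)\le\rho_0(v)/\rho_0(s)$ by Lemma~\ref{lem:chord}(a).
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $a<b<u<a+2\pi$, and let $\nu$ be a unit normal to a plane containing
$C(a)$, $C(b)$ and $C(u)$. Then $|\nu\cdot T(u)|\le\int_{(a,u)}g\,|dk|$, where
\[
g(v)=\frac{\sn av^2\,\sn bu}{\sn ab\,\sn au}\quad(v<b),\qquad
g(v)=\sn vu\Big(\frac{\sn bv}{\sn bu}+\frac{\sn av}{\sn au}\Big)\quad(v\ge b).
\]
The same holds for $a=b$ if the plane is tangent to $C$ at $C(b)$.
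\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{lem:inversion}, and let $H_s$ be the
reflection in the plane orthogonal to $q(s)$. The inverted curve $q/\rho$ has
derivative $U/\rho$, where
\[
U=H_sT=T-\frac{2(q\cdot T)}\rho\,q .
\]
Differentiation gives $U'=H_sZ$. Also $U(s)\to-T(u)$ as $s\to u$.

Put $c(s)=\frac12\cot\frac{u-s}2$, so that $c'=1/\rho_0$. Integrating the bound
of Lemma~\ref{lem:inversion} from $s$ to $u$ gives
\[
|U(s)+T(u)|\le\Psi(s):=\int_{(s,u)}\rho_0(v)\big(c(v)-c(s)\big)\,|dk|(v).
\]
Since $\nu\cdot q$ vanishes at $a$ and $b$, we have
$\int_a^b(\nu\cdot U)\,ds/\rho=0$. Hence
\begin{equation}\label{eq:cheb}
|\nu\cdot T(u)|\le\frac{\int_a^b\Psi\,ds/\rho}{\int_a^b ds/\rho}
\le\frac{\int_a^b\Psi\,ds/\rho_0}{\int_a^b ds/\rho_0}.
\end{equation}
The second step is Chebyshev's integral inequality for the measure
$ds/\rho_0$. It applies because $\Psi$ is nonincreasing, while $\rho_0/\rho$ is
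nondecreasing on $[a,b]$ by Lemma~\ref{lem:chord}(a).

Since $ds/\rho_0=dc$, the right side of \eqref{eq:cheb} is $\int g\,|dk|$, with
\[
g(v)=\rho_0(v)\,\frac{(c(v)-c(a))^2}{2(c(b)-c(a))}\quad(v<b),\qquad
g(v)=\rho_0(v)\Big(c(v)-\frac{c(a)+c(b)}2\Big)\quad(v\ge b).
\]
The identity $c(v)-c(s)=\sn sv/(2\sn su\sn vu)$ turns these into the stated
formulas. In the case $a=b$ we have $\nu\cdot U(b)=0$, so
$|\nu\cdot T(u)|\le\Psi(b)$, which is again the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
We bound the two terms of \eqref{eq:sweep} at a point $u\in(s_j,s_{j+1})$. Put
\[
\eta=\tfrac12(u-s_j),\qquad\Theta=\theta_{j-1}+\eta<\pi .
\]

For the first term, let $p(v)=C(v)-C(s_j)$ and $P=p\cdot N$. Then
$\det(p,T,T')=\operatorname{Im}(\bar kP)$ and $P'=-k\,(p\cdot T)$, so
\[
d\operatorname{Im}(\bar kP)=\operatorname{Im}(P\,d\bar k).
\]
For $s_j\le v<u$, Lemma~\ref{lem:chord} gives
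$|P(v)|\le|p(v)|\sin\alpha\le\ell(u)\sin^2\alpha/\sin\eta$. It also gives
$e(u)\cdot T(u)\ge\cos\eta$. As $P(s_j)=0$, for almost every $u$ we obtain
\begin{equation}\label{eq:termI}
|\Lambda(e,T)\cdot T'|\le
\int_{(s_j,u)}\frac{\sin^2\alpha}{\sin\eta\,(1+\cos\eta)}\,|dk|(v).
\end{equation}

For the second term, $\angle(E_{j-1},e)\le\Theta$ and $\ell\ge2\sin\eta$. The
vector $\Lambda(E_{j-1},e)$ is orthogonal to both $E_{j-1}$ and $e$. So
Lemma~\ref{lem:tilt}, with $a=s_{j-1}$ and $b=s_j$, gives
\begin{equation}\label{eq:termII}
\frac{|\Lambda(E_{j-1},e)\cdot T|}\ell\le
\frac{\tan(\Theta/2)}{2\sin\eta}\int_{(s_{j-1},u)}g\,|dk| .
\end{equation}

Now integrate in $u$, using $du=2\,d\eta$, sum over $j$, and exchange the order
of integration. A point $v\in[s_j,s_{j+1})$ receives weight from $D_j$ and
$D_{j+1}$ only. The weight from $D_j$ is
\[
\int_\alpha^{\theta_j}\left[\frac{2\sin^2\alpha}{\sin\eta\,(1+\cos\eta)}
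+\tan\frac\Theta2\,\frac{\sin(\eta-\alpha)}{\sin\eta}
\Big(\frac{\sin\alpha}{\sin\eta}
+\frac{\sin(\theta_{j-1}+\alpha)}{\sin\Theta}\Big)\right]d\eta .
\]
The integrand has the antiderivative
\[
W(\eta)=\frac{\sin^2(\eta-\alpha)}{\sin\eta}\tan\frac\Theta2
+\cos(\eta-2\alpha)-1+\frac{\sin^2\alpha}{1+\cos\eta}.
\]
To check this, note that the derivative of the first summand of $W$ is the
second term of the integrand plus $\sin^2(\eta-\alpha)/\sin\eta$. Then use
$\sin^2(\eta-\alpha)-\sin^2\alpha=\sin\eta\sin(\eta-2\alpha)$. Since
$W(\alpha)=0$, this weight is $W(\theta_j)$.

The weight from $D_{j+1}$ comes from the first formula for $g$, and is
\[
\frac{\sin^2\alpha}{\sin\theta_j}\int_0^{\theta_{j+1}}
\frac{d\eta}{1+\cos(\theta_j+\eta)}
=\frac{\sin^2\alpha}{\sin\theta_j}
\Big(\tan\frac{\theta_j+\theta_{j+1}}2-\tan\frac{\theta_j}2\Big).
\]
The two weights add up to $w(v)$.
\end{proof}

\section{Bounding the $\Delta\!\Wr$ formula: II}\label{sec:boundII}

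We turn to the bound by torsion.

\begin{proposition}\label{prop:T}
We have $|D|\le(\sec(h/2)-1)\,\Tor(C)$, whether $C$ is closed or open.
\end{proposition}

The proof flattens the curve by a sequence of twists. We first estimate how
fast the area of a spherical triangle can change.

\begin{lemma}\label{lem:triangle}
Let $a$ and $b$ be fixed and let $c$ move, the three points lying in an open
hemisphere. If $\angle(a,b)\le\psi_1$ and $\angle(b,c)\le\psi_2$, where
$\psi_1+\psi_2<\pi$, then
\[
\Big|\frac d{dt}\triangle(a,b,c)\Big|\le
\Big(\tan\frac{\psi_1+\psi_2}2-\tan\frac{\psi_2}2\Big)|\dot c| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ribbon}, the derivative is
$\pm(\Lambda(a,c)-\Lambda(b,c))\cdot\dot c$. The map $z\mapsto\Lambda(z,c)$ is
stereographic projection from $-c$ followed by a quarter turn, so it scales
lengths by $1/(1+z\cdot c)$. Following the geodesic from $b$ to $a$, we find
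\[
|\Lambda(a,c)-\Lambda(b,c)|\le\int_0^{\psi_1}\frac{dy}{1+\cos(\psi_2+y)}
=\tan\frac{\psi_1+\psi_2}2-\tan\frac{\psi_2}2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:twist}
Let $C$ be open, and let $v\in(s_j,s_{j+1})$. Rotate the part of $C$ beyond $v$
through an angle $t$ about the tangent line at $C(v)$. Then
$|dD/dt|\le w(v)$.
\end{lemma}

\begin{proof}
The rotation multiplies $k$ by $e^{it}$ beyond $v$, so it preserves the
curvature bound. Let $A=S(s_j,v)$ and $B=S(v,s_{j+1})$, and let $D^*$ be the
sum \eqref{eq:D} formed with $v$ as an additional vertex. Since $E_j$ lies on
the geodesic from $A$ to $B$, a comparison of boundaries gives
\[
D\equiv D^*+\triangle(E_{j-1},A,E_j)+\triangle(E_j,B,E_{j+1})\pmod{4\pi}.
\]
These triangles lie in the open hemispheres about $T_j$ and $T_{j+1}$
respectively. By continuity, the multiple of $4\pi$ does not depend on $t$.
Every region in $D^*$ stays fixed or rotates rigidly, except for the triangle
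at the new vertex. Thus
\begin{equation}\label{eq:three}
\frac{dD}{dt}=\frac d{dt}\Big(\triangle(A,T(v),B)+\triangle(E_{j-1},A,E_j)
+\triangle(E_j,B,E_{j+1})\Big).
\end{equation}

In the first triangle only $B$ moves. By Lemma~\ref{lem:chord},
\[
\angle(A,T(v))\le\alpha,\qquad\angle(T(v),B)\le\beta,\qquad
|\dot B|\le\sin\beta .
\]
In the second only $E_j$ moves. We have
$\angle(E_{j-1},A)\le\theta_{j-1}+\alpha$ and $\angle(A,E_j)\le\beta$, and
\[
|\dot E_j|\le\frac{|T(v)\times(C(s_{j+1})-C(v))|}{|C(s_{j+1})-C(s_j)|}
\le\sin\beta\,\frac{|C(s_{j+1})-C(v)|}{|C(s_{j+1})-C(s_j)|}
\le\frac{\sin^2\beta}{\sin\theta_j}.
\]
The third triangle is treated like the second, in coordinates which rotate
with the later part of the curve. Lemma~\ref{lem:triangle} now bounds the
absolute value of \eqref{eq:three} by
\begin{multline*}
\sin\beta\Big(\tan\frac{\theta_j}2-\tan\frac\beta2\Big)
+\frac{\sin^2\beta}{\sin\theta_j}
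\Big(\tan\frac{\theta_{j-1}+\theta_j}2-\tan\frac\beta2\Big)\\
+\frac{\sin^2\alpha}{\sin\theta_j}
\Big(\tan\frac{\theta_j+\theta_{j+1}}2-\tan\frac\alpha2\Big).
\end{multline*}
This equals $w(v)$, as one sees from the identities
$\sin y\tan(y/2)=1-\cos y$ and
\[
\sin\alpha\cos\alpha+\sin\beta\cos\beta=\sin\theta_j\cos(\beta-\alpha),\qquad
\sin\beta\tan\frac{\theta_j}2+\cos\beta=\frac{\sin\alpha+\sin\beta}{\sin\theta_j}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
First let $C$ be open, with $k=\kappa e^{i\phi}$. Suppose $\phi$ is a step
function with no jump at a vertex. We remove its jumps one at a time by the
rotations of Lemma~\ref{lem:twist}. The intermediate curves need not be
simple, since this plays no role in the definition of $D$. The final curve is
planar and has $D=0$. By Lemmas~\ref{lem:twist} and~\ref{lem:w},
\begin{equation}\label{eq:phi}
|D|\le(\sec(h/2)-1)\int|d\phi| .
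\end{equation}

Any $\phi$ of bounded variation is an $L^1$ limit of such step functions, with
no greater variation. Keep $\kappa$ fixed, so that the complex curvatures
converge in $L^1$. With a common initial frame, \eqref{eq:frame} shows that
$T$ converges uniformly and $T'$ converges in $L^1$. So $D$ converges by
\eqref{eq:D}, and \eqref{eq:phi} holds in general.

If $C$ is closed, apply \eqref{eq:phi} to the open curve which traverses $C$
$m$ times. For this curve the sum \eqref{eq:D} is
$mD-\triangle(E_{n-1},T_0,E_0)$. Divide by $m$ and let $m\to\infty$.
\end{proof}

Propositions~\ref{prop:fuller}, \ref{prop:V} and~\ref{prop:T}, together with
Lemma~\ref{lem:w}, prove \eqref{eq:main} for $K=1$. Rescaling gives the general
case.

We now restate the result in the terms of \eqref{eq:old}. Here, as in
\cite{Can}, each edge is understood to span a short arc; length less than
$\pi/B_2$ is enough.

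\begin{corollary}\label{cor:old}
Let $C$ be a simple closed $\mathcal C^3$ curve, parametrized with $|C'|\ge1$,
$|C''|\le B_2$ and $|C'''|\le B_3$. If $C_n$ is admissible and its edges have
length at most $x<1/(5B_2)$, then
\[
|\Wr(C)-\Wr(C_n)|\le\tfrac1{49}\,B_2\big(\tfrac32B_2^2+B_3\big)\,nx^3 .
\]
\end{corollary}

\begin{proof}
Let $\mu\ge1$ be the speed. Since $|C''|^2=(\mu')^2+\mu^4\kappa^2$, we may take
$K=B_2$, and we have $|\mu'|\mu^2\kappa\le B_2^2/2$. The normal part of $C'''$
has frame components $\mu^3\,dk/ds+3\mu\mu'k$. Hence
$|dk/ds|\le B_3+\frac32B_2^2$, and $V\le nh(B_3+\frac32B_2^2)$, where $h$ is
the length of the longest arc.

Lemma~\ref{lem:chord}(a) gives $\sin(Kh/2)\le Kx/2<0.1$. So $h\le1.002\,x$ and
$\sec(Kh/2)-1\le1.005\,K^2h^2/8$. Finally,
$1.005\cdot1.002^3/(16\pi)<1/49$.
\end{proof}

\section{Extending the bound to open curves}\label{sec:open}

For an open curve, Fuller's formula acquires one term for each endpoint. These
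terms come from the curves of secant directions at the ends, as in
Starostin's analysis of the Gauss integral \cite[\S8]{Sta}. Our task is to
show that they are also of second order.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Rescale so that $r=1$, and assume that $V=V(C)$ is finite. By
Lemma~\ref{lem:admissible}, $C_n$ is admissible.

Repeat the proof of Proposition~\ref{prop:fuller} on the triangle
$0\le s\le t\le L$, extending $C_n$ affinely beyond its ends to define
$P_\epsilon$. The secant image of this triangle has signed area $2\pi\Wr$. The
diagonal contributes $D$, as before. On the sides $s=0$ and $t=L$ we may let
$\epsilon\to0$ by bounded convergence, since $P_\epsilon=C_n$ near the ends.
We obtain
\begin{equation}\label{eq:open}
2\pi(\Wr(C)-\Wr(C_n))=D-D^0-D^L,
\end{equation}
where $D^0$ is the area of the ribbon $[S_{C_n}(0,\cdot),S(0,\cdot)]$ and $D^L$
is the area of $[S_{C_n}(\cdot,L),S(\cdot,L)]$. By symmetry it suffices to
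estimate $D^0$.

Let $\sigma(s)=S(0,s)$, $\sigma_j=\sigma(s_j)$ and $\Omega=\sigma\times\sigma'$.
By \eqref{eq:reach}, $|\sigma'|\le1/2$. So the part of the ribbon over
$[s_j,s_{j+1}]$ lies in the open hemisphere about $\sigma_j$. It is bounded by
an arc of $\sigma$ and the geodesic joining its ends. By \eqref{eq:ribbon}, its
area is
\[
\int_{s_j}^{s_{j+1}}\frac{\sigma_j\cdot\Omega(u)}{1+\sigma_j\cdot\sigma(u)}\,du .
\]
The numerator tends to zero at $s_j$. Since $\Omega'\perp\sigma$, we have
$|\sigma_j\cdot\Omega'(v)|\le|\Omega'(v)|\sin\alpha$. The denominator is at
least $1+\cos\frac{u-s_j}2$. Exchanging the order of integration, we see that
$|\Omega'(v)|$ has weight at most
\[
2\sin\alpha\Big(\tan\frac{\theta_j}2-\tan\frac\alpha2\Big)
=2\Big(\frac{\cos(\alpha-\theta_j/2)}{\cos(\theta_j/2)}-1\Big)
\le2\Big(\sec\frac h4-1\Big)\le\frac12\Big(\sec\frac h2-1\Big).
\]
The last step holds because the Taylor coefficients of $\sec$ are nonnegative.
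Thus
\begin{equation}\label{eq:D0}
|D^0|\le\frac12\Big(\sec\frac h2-1\Big)\int_0^L|\Omega'|\,ds .
\end{equation}

Take $u=0$ in Lemma~\ref{lem:inversion}. Then $\Omega=q\times T/\rho$, and
differentiation gives $\Omega'=q\times Z/\rho$. Hence $|\Omega'|\le|Z|/|q|$. On
$[0,\min(\pi,L)]$, Lemmas~\ref{lem:chord} and~\ref{lem:inversion} show that the
integral of $|\Omega'|$ is at most
\[
\int_{v<\pi}\int_v^\pi\frac{\sin^2(v/2)}{2\sin^3(s/2)}\,ds\,|dk|(v)
\le\int_{v<\pi}\int_v^\pi\frac{\sin(v/2)}{2\sin^2(s/2)}\,ds\,|dk|(v)
=\int_{v<\pi}\cos\frac v2\,|dk|(v)\le V .
\]

If $L>\pi$, we claim that $|q|\ge2$ on $[\pi,L]$. Otherwise $|q|$ has a minimum
less than $2$ at some $s^*\in[\pi,L]$, and $s^*\ne\pi$ by
Lemma~\ref{lem:chord}(a). Then $\nu=-q(s^*)/|q(s^*)|$ is one of the vectors in
the definition of thickness at $C(s^*)$. The corresponding open unit ball
contains $C(0)$, a contradiction.

Since $|Z|\le2$ by \eqref{eq:reach}, it follows that $|\Omega'|\le1$ on
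$[\pi,L]$. So the integral in \eqref{eq:D0} is at most $V+L$.
Proposition~\ref{prop:V} and Lemma~\ref{lem:w} give $|D|\le(\sec(h/2)-1)V$.
Substituting in \eqref{eq:open} completes the proof.
\end{proof}

\section{Example Computations}\label{sec:examples}

We first show that \eqref{eq:main} is sharp, which finishes the proof of
Theorem~\ref{thm:main}. The examples are Fuller's closed helices \cite{Ful},
with small pitch and many turns.

\begin{proposition}\label{prop:sharp}
For each $0<h<\pi$, there are simple closed curves of curvature at most one,
with admissible polygons whose arcs have length at most $h$, for which
\[
\frac{2\pi(\Wr(C)-\Wr(C_n))}{\max\{\Tor(C),V(C)\}}
\]
is arbitrarily close to $\sec(h/2)-1$.
\end{proposition}

\begin{proof}
Let $\epsilon>0$ be small and $R=\sqrt{1-\epsilon^2}$. Take $m$ turns of the
helix
\[
(R\cos s,\ R\sin s,\ \epsilon s),\qquad0\le s\le2\pi m,
\]
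which has curvature $R$ and torsion $\epsilon$. Its endpoints and end tangents
lie in one tangent plane of the cylinder containing it. Close it up to a
$\mathcal C^{1,1}$ curve by a simple arc in this plane. We choose the arc to
consist of a bounded number of segments and arcs of unit circles, and to meet
the vertical segment between the endpoints only at its ends. Then
\[
\max\{\Tor(C),V(C)\}\le2\pi m\epsilon+O(1),
\]
where $O(1)$ is bounded independently of $m$.

Put vertices at $s=0,h,2h,\dots$ and at $s=2\pi m$, and subdivide the closing
arc finely. Parametrize the edges of the helical part by height. During the
straight-line homotopy, this part remains a graph over the vertical axis and
stays in the solid cylinder. The closing arc stays in its plane. It remains
simple and avoids the vertical segment if its subdivision is fine enough. So
$C_n$ is admissible.

By Lemma~\ref{lem:sweep}, the terms $D_j$ inside the closing arc vanish, and
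the terms at the two junctions contribute $O(1)$. The remaining terms are all
equal. To compute them, write the area form away from the poles as
$d(-z\,d\varphi)$, with $z$ the height and $\varphi$ the longitude. In
\eqref{eq:loop}, the segments $E_{j-1}\to T_j$ and $T_{j+1}\to E_j$ cancel by
rotational symmetry. The tantrix contributes $-\epsilon h$.

The points $E_j$ have height $\epsilon h/(2\sin(h/2))+O(\epsilon^3)$. Measuring
$\varphi$ from the midpoint of the geodesic between $E_{j-1}$ and $E_j$, we
have
\[
z=\frac{\epsilon h}{2\sin(h/2)}\,\frac{\cos\varphi}{\cos(h/2)}+O(\epsilon^3),
\qquad|\varphi|\le h/2,
\]
along this geodesic. It therefore contributes
$\epsilon h\sec(h/2)+O(\epsilon^3)$. Altogether,
\[
D=2\pi m\big(\epsilon(\sec(h/2)-1)+O(\epsilon^3)\big)+O(1).
\]
Let $m\to\infty$, and then $\epsilon\to0$. The ratio in the statement has lower
limit at least $\sec(h/2)-1$, and by \eqref{eq:main} it never exceeds this
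value.
\end{proof}

The same construction shows that the order $Lh$ in Corollary~\ref{cor:rough}
cannot be improved. Use a helix of curvature one which makes a full turn in
arclength $h$. The edges are then vertical, and each $D_j$ on the helix is the
area of a spherical cap, namely
\[
2\pi\big(1-\sqrt{1-h^2/4\pi^2}\,\big)\ge h^2/4\pi .
\]

For a fixed smooth curve, Lemma~\ref{lem:sweep} also identifies the leading
term of the error.

\begin{proposition}\label{prop:asymptotic}
Let $C$ be a simple closed $\mathcal C^3$ curve. Put $h_j=s_{j+1}-s_j$ and
$f=\det(C',C'',C''')=\kappa^2\tau$. As $h\to0$,
\[
\Wr(C)-\Wr(C_n)=\frac1{48\pi}\sum_jh_j\big(h_{j-1}^2+h_{j-1}h_j+h_j^2\big)f(s_j)
+o(h^2).
\]
If all the arcs have length $h$, this is
$\dfrac{h^2}{16\pi}\displaystyle\int\kappa^2\tau\,ds+o(h^2)$.
\end{proposition}

\begin{proof}
Such a curve has positive thickness, so $C_n$ is admissible for small $h$. Let
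$a=s_{j-1}$, $b=s_j$ and $t=u-b$, and let square brackets denote divided
differences. Column operations give
\begin{align*}
\det(C[b,u],T(u),T'(u))&=2t^2\det(C[b,u],C[b,u,u],C[b,u,u,u]),\\
\det(C[a,b],C[b,u],T(u))&=t(h_{j-1}+t)^2\det(C[a,b],C[a,b,u],C[a,b,u,u]).
\end{align*}
Both determinants on the right equal $f(s_j)/12+o(1)$, uniformly in $j$ and
$u$. The vectors $C[a,b]$ and $C[b,u]$ have length tending to one,
$\ell/t\to1$, and the denominators in $\Lambda$ tend to two. So the integrand
of \eqref{eq:sweep} is
\[
\Big(\frac{t^2}{12}+\frac{(h_{j-1}+t)^2}{24}\Big)\big(f(s_j)+o(1)\big).
\]
Integrate over $0\le t\le h_j$ and sum over $j$.
\end{proof}

Finally, consider the curve tested in \cite[\S8]{Can}: three turns of a helix
of radius one and pitch angle $0.33$, closed by a planar arc. The osculating
plane jumps by at most $\pi/2$ at each junction, so
\[
\Tor(C)\le6\pi\sin0.33+\pi<9.25 .
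\]
The closing arc is not specified in \cite{Can}. We assume that its curvature
is at most one and that the polygons are admissible. Then we may take $K=1$,
and Lemma~\ref{lem:chord}(a) gives $\sec(h/2)\le(1-x^2/4)^{-1/2}$. The first
four columns below are taken from \cite{Can}.

\medskip
\begin{center}
\begin{tabular}{r|c|c|c|c}
$n$ & $x$ & observed error & leading term of \eqref{eq:old} & bound \eqref{eq:main}\\
\hline
100  & $0.506$ & $0.02246$ & $77.73$ & $0.050$\\
250  & $0.203$ & $0.00353$ & $12.55$ & $0.0077$\\
500  & $0.101$ & $0.0009$  & $3.09$  & $0.0019$\\
1000 & $0.051$ & $0.00024$ & $0.786$ & $0.00048$
\end{tabular}
\end{center}
\medskip

\section{Further Directions}

Theorem~\ref{thm:main} determines the worst possible error for closed curves
in terms of a curvature bound and either $\Tor$ or $V$. Our other two
inequalities are less precise. In Theorem~\ref{thm:open}, the contribution of
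the parts of the curve far from its ends was estimated crudely, and we do not
claim that the constants are optimal.

\begin{problem}
Find the sharp form of Theorem~\ref{thm:open}. Can $rV(C)$ be replaced by
$\Tor(C)$?
\end{problem}

For curves about which only a curvature bound is known,
Corollary~\ref{cor:rough} has the right order but leaves the constant open.

\begin{problem}
Find the least $c$ such that, as $Kh\to0$,
\[
|\Wr(C)-\Wr(C_n)|\le(c+o(1))K^2Lh
\]
for all simple closed curves of curvature at most $K$ and all admissible
polygons.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKT} J.~Aldinger, I.~Klapper and M.~Tabor, Formulae for the
calculation and estimation of writhe, \emph{J. Knot Theory Ramifications}
\textbf{4} (1995), 343--372.

\bibitem{AB} S.~B. Alexander and R.~L. Bishop, Comparison theorems for curves
of bounded geodesic curvature in metric spaces of curvature bounded above,
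\emph{Differential Geom. Appl.} \textbf{6} (1996), 67--86.

\bibitem{Bis} R.~L. Bishop, There is more than one way to frame a curve,
\emph{Amer. Math. Monthly} \textbf{82} (1975), 246--251.

\bibitem{CSW} G.~Cairns, R.~Sharpe and L.~Webb, Conformal invariants for
curves and surfaces in three dimensional space forms, \emph{Rocky Mountain J.
Math.} \textbf{24} (1994), 933--959.

\bibitem{Can} J.~Cantarella, On comparing the writhe of a smooth curve to the
writhe of an inscribed polygon, \emph{SIAM J. Numer. Anal.} \textbf{42}
(2005), 1846--1861. Section numbers and data refer to arXiv:math/0202236.

\bibitem{Cim} D.~Cimasoni, Computing the writhe of a knot, \emph{J. Knot
Theory Ramifications} \textbf{10} (2001), 387--395.

\bibitem{Fed} H.~Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.}
\textbf{93} (1959), 418--491.

\bibitem{Ful} F.~B. Fuller, Decomposition of the linking number of a closed
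ribbon: a problem from molecular biology, \emph{Proc. Nat. Acad. Sci. U.S.A.}
\textbf{75} (1978), 3557--3561.

\bibitem{Har} D.~Harland, Approximating the parallel transport of an induced
connection, arXiv:2204.04032.

\bibitem{LSDR} R.~A. Litherland, J.~Simon, O.~Durumeric and E.~Rawdon,
Thickness of knots, \emph{Topology Appl.} \textbf{91} (1999), 233--244.

\bibitem{RS} E.~J. Rawdon and J.~K. Simon, Polygonal approximation and energy
of smooth knots, arXiv:math/0305414.

\bibitem{Sta} E.~L. Starostin, On the writhe of non-closed curves,
arXiv:physics/0212095.

\bibitem{Sul} J.~M. Sullivan, Curves of finite total curvature,
arXiv:math/0606007.

\end{thebibliography}

\end{document}
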